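\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,enumitem,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem*{condD}{Condition (D)}
\newtheorem*{condP}{Condition (P)}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\step}[2]{\par\medskip\noindent\underline{\textbf{Step #1:} #2}\par\smallskip\noindent}

\title[Sharp conditions for local universality]{Sharp conditions for the local universality of the zeros of random periodic signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

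\begin{document}

\begin{abstract}
We study the zeros of $S_n(x)=\sum_{k=1}^n a_kf(kx)$ in windows of size $1/n$, where $f$ is periodic and the $a_k$ are i.i.d., centered, with unit variance. Angst and Poly obtained a universal limit law when $f'$ is H\"older or $f$ is piecewise linear, in most cases under additional moment or Diophantine assumptions. We obtain it for every non-constant $f\in H^1$, the largest class for which the limit has finite intensity, provided that the law of $a_1$ is not carried by a set of Hausdorff dimension at most $1/2$. The value $1/2$ is optimal. For arbitrary laws, we prove convergence in the $C^1$ topology, and hence convergence of the zeros, under an entropy condition on $f'$ which is the exact criterion for that topology in terms of moduli of continuity. Finally, for Rademacher coefficients, universality holds for all $f$ whose derivative has modulus $O(|\log r|^{-\gamma})$ if and only if $\gamma>1/2$. In particular, it fails for some $f$ of class $C^1$.
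\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and statement of the results}

The zeros of a random combination of many functions often behave in a way that does not depend on the law of the coefficients. This universality is well understood for analytic functions. Here we ask how much regularity it really requires.

\subsection{Local universality with and without analyticity}

For random trigonometric polynomials of degree $n$, the number of zeros in a window of size $1/n$ has a universal limit law. This was proved in \cite{ADLNP} for coefficients with a smooth density, and in \cite{IKM} for all coefficients with finite variance. A general framework for analytic models is given in \cite{NV}.

Angst and Poly \cite{AP} went beyond analyticity by considering the signals
\[
S_n(x):=\sum_{k=1}^n a_kf(kx),
\]
where $f$ is $2\pi$-periodic, continuous and piecewise $C^1$. Near a point $\alpha\notin\pi\mathbb Q$, they proved that the rescaled signal converges in the $C^1$ topology, and that its zeros converge, in the following cases:
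\begin{itemize}
\item $f$ is $C^2$;
\item $f'$ is $\gamma$-H\"older, and $a_1$ has a moment of order $4$ or of some order greater than $\max(2,1/\gamma)$;
\item $f$ is piecewise linear, $\E[a_1^4]<\infty$, $\alpha/\pi$ is Diophantine, and the window approaches $\alpha$ at polynomial speed.
\end{itemize}
The recent paper \cite{APP} treats the expected number of zeros over a whole period for piecewise polynomial $f$ of class $C^7$. It states the local theorem under the same conditions, and we know of no weaker ones in the literature.

One would like to drop these conditions altogether. We show that the moment and Diophantine assumptions can always be dropped, but that $f\in C^1$ is not enough. On the other hand, far less than $C^1$ suffices when the law of the coefficients is not too singular.

\subsection{The model and the main results}

Let $\T=\R/2\pi\Z$, with its uniform probability measure and the associated norms $\|\cdot\|_p$, and let $|y|_\T:=\mathrm{dist}(y,2\pi\Z)$. We denote by $H^1$ the space of real absolutely continuous functions on $\T$ with $f'\in L^2$. Throughout the paper, the $a_k$ are i.i.d.\ with law $\mu$, $\E[a_1]=0$ and $\E[a_1^2]=1$. We fix an interval $I=[t_0,t_1]$ with $t_0<t_1$, and a real sequence $(p_n)$ such that
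\begin{equation}\label{eq.nonres}
\lim_{n\to\infty}n\,|qp_n/n|_\T=+\infty\qquad\text{for every integer }q\ge1.
\end{equation}
This holds whenever $p_n/n\to\alpha\notin\pi\mathbb Q$, as in \cite{AP}. The rescaled signal is
\[
X_n(t)=X_n^f(t):=\frac1{\sqrt n}\sum_{k=1}^n a_kf(y_{n,k}(t)),\qquad y_{n,k}(t):=\frac{k(p_n+t)}n.
\]
Its limit will be the centered stationary Gaussian process $X_\infty=X_\infty^f$ of \cite{AP}, with covariance
\[
\E[X_\infty(s)X_\infty(s+t)]=\rho(t):=\int_0^1\int_\T f(\theta)f(\theta+ut)\,d\theta\,du.
\]
We write $\N(F,I)$ for the number of zeros of $F$ in $I$.

We use two conditions. The first concerns $f$ only. For $g:\T\to\R$, let $N(g,\eps)$ be the least number of arcs, possibly reduced to points, in a partition of $\T$ such that $g$ has oscillation at most $\eps$ on each arc.

\begin{condD}
The function $f$ is Lipschitz, and $f'$ has a representative $g$ such that $\int_0^1\sqrt{\log N(g,\eps)}\,d\eps<\infty$.
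\end{condD}

\begin{rmk}\label{rmk.D}
If $f'$ has finite $p$-variation for some $p<\infty$, then $N(f',\eps)=O(\eps^{-p})$ and (D) holds. This includes derivatives that are piecewise H\"older or of bounded variation, and so all the cases of \cite{AP}. Condition (D) also holds if $f'$ has, on each of finitely many arcs covering $\T$, a nondecreasing modulus of continuity $\omega$ with
\begin{equation}\label{eq.dini}
\int_0^{1/2}\frac{\omega(r)}{r\sqrt{\log(1/r)}}\,dr<\infty.
\end{equation}
Indeed, $N(f',\omega(r))=O(1/r)$, and \eqref{eq.dini} is equivalent to $\sum_j2^{j/2}\omega(2^{-2^j})<\infty$.
\end{rmk}

The second condition is modelled on Prokhorov's criterion \cite{Pr} for the central limit theorem in total variation.

\begin{condP}
For some $m\ge1$, the set of $y\in\T$ such that the law of $S_m(y)$ has a non-zero absolutely continuous part is not Lebesgue-null.
\end{condP}

\begin{thm}\label{thm.func}
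Let $f\in H^1$.
\begin{enumerate}
\item The processes $X_n$ converge in distribution to $X_\infty$ in $H^1(I)$.
\item Under (D), the process $X_\infty$ is $C^1$ and the convergence holds in the $C^1$ topology. That is, the processes can be realized on one probability space so that $\|X_n-X_\infty\|_{L^\infty(I)}+\|X_n'-X_\infty'\|_{L^\infty(I)}\to0$ in probability.
\end{enumerate}
\end{thm}

Our main result concerns the zeros.

\begin{thm}\label{thm.zeros}
Let $f\in H^1$ be non-constant, and suppose that one of the following holds:
\begin{enumerate}[label=\roman*)]
\item $f$ satisfies (D);
\item $\mu$ is not carried by a Borel set of Hausdorff dimension at most $1/2$;
\item more generally than ii), the pair $(f,\mu)$ satisfies (P).
\end{enumerate}
Then $\N(X_n,I)$ converges in distribution to $\N(X_\infty,I)$. The point measures of zeros converge as well: for every continuous $\varphi$ with compact support, the sum $\sum_{X_n(t)=0}\varphi(t)$, which has finitely many non-zero terms with probability tending to one, converges in distribution to $\sum_{X_\infty(t)=0}\varphi(t)$.
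\end{thm}

Case ii) includes every law with an absolutely continuous part, and also singular laws such as the normalized middle-third Cantor law. In this case $f'$ may be unbounded on every interval, and the limit need not be $C^1$. The assumption $f\in H^1$ is exactly the condition for the limit to have a finite mean number of zeros, see Section \ref{sec.limit}. The other thresholds are sharp too.

\begin{thm}\label{thm.sharp}\leavevmode
\begin{enumerate}
\item Let $\omega$ be concave and nondecreasing, with $\omega(0)=\omega(0^+)=0$, and suppose that \eqref{eq.dini} fails. There is $f\in C^1$, whose derivative has modulus $O(\omega)$, such that the laws of the $X_n$ are not tight in $C^1(I)$, whatever $\mu$ is.
\item Let the $a_k$ be Rademacher variables. There is $f\in C^1$, whose derivative has modulus $O(|\log r|^{-1/2})$, such that
\[
\limsup_{n\to\infty}\P\big(\N(X_n,[0,1])\ge n\big)>0.
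\]
\item There is a bounded, centered law $\mu_0$ with unit variance, giving no mass to sets of Hausdorff dimension less than $1/2$, with the following property. If $\mu=\mu_0$, or if $\mu$ is purely atomic, then for all $f$ in a dense $G_\delta$ subset of $H^1$,
\[
\liminf_{n\to\infty}\P\big(\N(X_n,I)=\infty\big)>0.
\]
\end{enumerate}
\end{thm}

\begin{rmk}
Thus \eqref{eq.dini} is necessary and sufficient for convergence in the $C^1$ topology on the class of functions whose derivative has modulus $O(\omega)$. For the zeros and for $\omega(r)=|\log r|^{-\gamma}$, universality holds for all laws and all non-constant $f$ in the class if and only if $\gamma>1/2$. Two finer questions are not decided here: the behavior of the zeros for moduli that are $o(|\log r|^{-1/2})$ but violate \eqref{eq.dini}, and the complete list of laws of dimension at most $1/2$ that are universal on all of $H^1$.
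\end{rmk}

The proof of Theorem \ref{thm.func} uses classical tools, with a chaining argument in the spirit of Jain and Marcus \cite{JM}. The main new argument is the proof of Theorem \ref{thm.zeros} under (P), where convergence in the $C^1$ topology may fail. We do not bound the number of zeros from above. We show instead, by a Kac--Rice lower bound, that the well isolated zeros of $X_n$ already account for the whole mean of $\N(X_\infty,I)$, which leaves no room for other zeros.

The paper is organized as follows. Section \ref{sec.H1} treats the convergence in $H^1$ and the limit process. Section \ref{sec.tight} completes the proof of Theorem \ref{thm.func}. Theorems \ref{thm.zeros} and \ref{thm.sharp} are proved in Sections \ref{sec.zeros} and \ref{sec.sharp}. Two elementary lemmas are proved in Appendix \ref{app}.

\section{Convergence to the limit process in the Sobolev topology}\label{sec.H1}

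\subsection{Equidistribution estimates}

In this section, $J\subset[0,1]$ is a finite union of intervals, and sums over $k/n\in J$ are restricted to $1\le k\le n$. The next lemma is proved in the Appendix.

\begin{lma}\label{lem.equi}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $G$ is continuous on $[0,1]\times\T$, then $\frac1n\sum_{k/n\in J}G(\frac kn,y_{n,k}(t))\to\int_J\int_\T G$, uniformly for $t$ in compact sets.
\item If $g\in L^1(\T)$, then $\int_I|g(y_{n,k}(t))|\,dt\le(|I|+2\pi)\frac nk\|g\|_1$.
\item If $g\in L^1(\T)$ and $\inf J>0$, then $\frac1n\sum_{k/n\in J}g(y_{n,k}(\cdot))\to|J|\int_\T g$ in $L^1(I)$.
\end{enumerate}
\end{lma}

\subsection{Convergence of the processes}

Let $\mathcal W$ be a white noise on $[0,1]\times\T$, and set
\[
X_n^{f,J}(t):=\frac1{\sqrt n}\sum_{k/n\in J}a_kf(y_{n,k}(t)),\qquad X_\infty^{f,J}(t):=\int_{J\times\T}f(\theta+ut)\,\mathcal W(du,d\theta).
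\]
For $J=[0,1]$ these are $X_n$ and $X_\infty$. For smooth $f$, the linear map $f\mapsto X_\infty^{f,J}$ satisfies $\E\|X_\infty^{f,J}\|_{H^1(I)}^2\le|I|(\|f\|_2^2+\|f'\|_2^2)$. By density, $X_\infty^{f,J}$ has a version in $H^1(I)$ for every $f\in H^1$, with derivative $\int_{J\times\T}uf'(\theta+ut)\,\mathcal W(du,d\theta)$. Since $\int_\T ff'=0$, the value and the derivative at a given point are independent. Their variances are $|J|\,\|f\|_2^2$ and $\|f'\|_2^2\int_Ju^2du$.

The first part of Theorem \ref{thm.func} is contained in the following statement.

\begin{prop}\label{prop.H1}
For $f\in H^1$, $X_n^{f,J}$ converges in distribution to $X_\infty^{f,J}$ in $H^1(I)$. For smooth $f$, the convergence holds in $C^1(I)$.
\end{prop}

\begin{proof}
Suppose first that $f$ is smooth. The covariances converge by Lemma \ref{lem.equi}(a), applied at $t=0$ to $G(u,\theta)=f(\theta+us)f(\theta+us')$. The finite marginals then converge by Lindeberg's theorem. The sequence is bounded in $L^2(\Omega;H^3(I))$, so it is tight in $C^1(I)$.

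For any $h\in H^1$, we have $\E[X_n^{h,J}(t)^2]\le\|h\|_\infty^2$, and Lemma \ref{lem.equi}(b) gives
\begin{equation}\label{eq.energy}
\E\int_I|(X_n^{h,J})'(t)|^2dt\le(|I|+2\pi)\,\|h'\|_2^2\;\frac1n\sum_{k/n\in J}\frac kn.
\end{equation}
Hence $\E\|X_n^{f,J}-X_n^{g,J}\|^2_{H^1(I)}\le C\|f-g\|_{H^1}^2$, uniformly in $n\le\infty$. We conclude by approximating $f$ by smooth functions $g$, see \cite[Theorem 3.2]{Bi}.
\end{proof}

\subsection{Zeros of the limit process}\label{sec.limit}

We use the theorem of It\^o \cite{It} and Ylvisaker \cite{Yl}. For a non-zero centered stationary Gaussian process with continuous paths and spectral moments $\lambda_0$ and $\lambda_2\le\infty$, the number of zeros and the number of zero crossings in $I$ both have mean $\frac{|I|}\pi\sqrt{\lambda_2/\lambda_0}$.

Here $\lambda_0=\|f\|_2^2$ and $\lambda_2=\frac13\sum_qq^2|\hat f(q)|^2$, so the mean is finite exactly when $f\in H^1$. In that case
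\begin{equation}\label{eq.rice}
\E[\N(X_\infty,I)]=\kappa|I|,\qquad\kappa:=\frac{\|f'\|_2}{\pi\sqrt3\,\|f\|_2}.
\end{equation}
In particular, almost surely, $X_\infty$ has finitely many zeros in $I$, changes sign at each of them, and does not vanish at $t_0$ or $t_1$.

\section{Tightness in the $C^1$ topology}\label{sec.tight}

For a bounded periodic function $h$, set
\[
Z_n^h(t):=\frac1{\sqrt n}\sum_{k=1}^na_k\frac kn\,h(y_{n,k}(t)),\qquad\sigma_n(h)^2:=\sup_{t\in I}\frac1n\sum_{k=1}^na_k^2\,h(y_{n,k}(t))^2.
\]
Thus $X_n'=Z_n^{f'}$ almost everywhere.

\begin{lma}\label{lem.chain}
Suppose that $|h|\le B$ and that $h$ has variation at most $V$ over a period. Then
\[
\E\sup_I|Z_n^h|\le C_I\,B\sqrt{\log(2+V/B)}\qquad\text{and}\qquad\E\sup_I|Z_n^h|\le C_{I,B,V}\,\big(\E[\sigma_n(h)^2]\big)^{1/4}.
\]
\end{lma}

\begin{proof}
At the cost of a factor $2$, we may multiply the $a_k$ by independent random signs. We condition on the $a_k$ and put $A^2:=\frac1n\sum_ka_k^2$. The process is then sub-Gaussian for a distance $d$ satisfying
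\[
d(s,t)^2\le\frac1n\sum_ka_k^2\big(h(y_{n,k}(t))-h(y_{n,k}(s))\big)^2\le2B\,|\Phi(t)-\Phi(s)|,
\]
where $\Phi(t):=\frac1n\sum_ka_k^2\,\mathrm{Var}(h\circ y_{n,k};[t_0,t])$ is nondecreasing and $\Phi(t_1)\le CA^2V$. Therefore $I$ is covered by $1+CA^2BV\eps^{-2}$ sets of $d$-diameter at most $\eps$. The conditional standard deviations are at most $\sigma_n(h)\le AB$. By Dudley's entropy bound \cite[Chapter 11]{LT}, the conditional expectation of the supremum is at most
\[
C\int_0^{\sigma_n(h)}\sqrt{\log\Big(2+\frac{CA^2BV}{\eps^2}\Big)}\,d\eps=CAB\int_0^{\sigma_n(h)/(AB)}\sqrt{\log\Big(2+\frac{CV}{Bx^2}\Big)}\,dx.
\]
This is bounded by $CAB\sqrt{\log(2+V/B)}$, and also by $C_{I,B,V}\sqrt{A\,\sigma_n(h)}$. Since $\E[A^2]=1$, both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.func}(2)]
Let $g$ be the representative of $f'$ given by (D).

\step{1}{approximation by a smooth function.}
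We show that for each $\eta>0$ there is a smooth periodic $\tilde g$ with
\begin{equation}\label{eq.approx}
\limsup_{n\to\infty}\E\sup_I|Z_n^g-Z_n^{\tilde g}|\le\eta.
\end{equation}
Choose step functions $s_j$ with $N(g,2^{-j})$ steps and $|g-s_j|\le2^{-j}$. Apply the first bound of Lemma \ref{lem.chain} to the differences $s_{i+1}-s_i$. It gives, for all $n$,
\[
\E\sup_I|Z_n^g-Z_n^{s_j}|\le C\sum_{i\ge j}2^{-i}\sqrt{\log\big(2+4N(g,2^{-i-1})\big)}.
\]
By (D), we can fix $j$ so that this is at most $\eta/2$.

Let $\tilde g$ be the convolution of $s_j$ with a smooth probability density supported in $[-\ell,\ell]$, and let $h=s_j-\tilde g$. This function satisfies the assumptions of Lemma \ref{lem.chain} with $B$ and $V$ independent of $\ell$. Moreover $h^2\le B^2\chi$, where $\chi\ge0$ is continuous and $\int_\T\chi=O(\ell)$. By Lemma \ref{lem.equi}(a), for every $K>0$,
\[
\limsup_{n\to\infty}\E[\sigma_n(h)^2]\le B^2K^2\int_\T\chi+B^2\,\E[a_1^2\one_{|a_1|>K}].
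\]
Taking $K$ large and then $\ell$ small, we get \eqref{eq.approx} from the second bound of Lemma \ref{lem.chain}.

\step{2}{conclusion.}
Let $w(Z,r)$ be the essential supremum of $|Z(s)-Z(t)|$ over $s,t\in I$ with $|s-t|\le r$. For smooth $\tilde g$, the Cauchy--Schwarz inequality gives $\E[w(Z_n^{\tilde g},r)]\le\sqrt{r|I|}\,\|\tilde g'\|_\infty$. With \eqref{eq.approx}, this yields
\[
\lim_{r\to0}\limsup_{n\to\infty}\E[w(X_n',r)]=0.
\]
By Skorokhod's representation theorem, we may assume that $X_n\to X_\infty$ almost surely in $H^1(I)$, and hence uniformly. Since $w(\cdot,r)$ is lower semicontinuous on $L^2(I)$, Fatou's lemma shows that $\E[w(X_\infty',r)]\to0$ as $r\to0$. So $X_\infty$ is almost surely $C^1$. Finally, for $r\le|I|$,
\[
\|X_n'-X_\infty'\|_{L^\infty(I)}\le w(X_n',r)+w(X_\infty',r)+r^{-1/2}\|X_n'-X_\infty'\|_{L^2(I)},
\]
and the left-hand side therefore tends to zero in probability.
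\end{proof}

\section{Convergence of the zeros}\label{sec.zeros}

Let $f\in H^1$ be non-constant and let $I':=[t_0-1,t_1+1]$. We realize the processes so that $X_n\to X_\infty$ almost surely in $H^1(I')$. Let $\tau_1,\dots,\tau_N$ be the zeros of $X_\infty$ in $I$. By Section \ref{sec.limit} and uniform convergence, the following holds almost surely:
\begin{equation}\label{eq.cluster}
\parbox{0.8\textwidth}{for each small $\varrho>0$ and all large $n$, the zeros of $X_n$ in $I$ lie in the disjoint intervals $(\tau_i-\varrho,\tau_i+\varrho)\subset I$, and each of these intervals contains at least one of them.}
\end{equation}
Since $I$ is arbitrary, both assertions of Theorem \ref{thm.zeros} follow once we know that
\begin{equation}\label{eq.goal}
\lim_{n\to\infty}\P\big(\N(X_n,I)\ne N\big)=0.
\end{equation}

Under (D), this is the argument of \cite{AP}. The process $X_\infty$ is $C^1$, so $X_\infty'(\tau_i)\neq0$ by Bulinskaya's lemma \cite{AW}. As $X_n'\to X_\infty'$ in $L^\infty(I)$ in probability, $X_n$ is strictly monotone on a fixed neighborhood of each $\tau_i$ with probability tending to one. This proves case i). In the rest of the section we prove case iii), and then that ii) implies iii).

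\subsection{Counting isolated zeros}

For $F\in H^1(I')$, $t\in I$ and $0<r\le1$, define
\[
\Lambda_rF(t):=\inf_{0<|s-t|\le r}\frac{|F(s)-F(t)|}{|s-t|},\qquad\M F(t):=\sup_{0<|s-t|\le1}\frac{|F(s)-F(t)|}{|s-t|}.
\]
For almost every $t$, $\Lambda_rF(t)$ increases to $|F'(t)|$ as $r$ decreases to $0$. The triangle inequality and the Hardy--Littlewood maximal inequality give
\begin{equation}\label{eq.max}
|\Lambda_rF-\Lambda_rG|\le\M(F-G),\qquad\|\M F\|_{L^2(I)}\le C\|F'\|_{L^2(I')}.
\end{equation}
For $\beta>0$, let
\[
\N_{r,\beta}(F):=\mathrm{Card}\{t\in I:\ F(t)=0,\ \Lambda_rF(t)\ge\beta\}.
\]
A zero counted here has no other zero within distance $r$. In particular, $\N_{r,\beta}\le1+|I|/r$.

\begin{lma}\label{lem.kac}
The functional $\N_{r,\beta}$ is upper semicontinuous for the uniform norm on $I'$. Moreover, the quantity
\[
K_\eps(F):=\frac1{2\eps}\int_I\one_{|F(t)|<\eps}\,\big(\Lambda_rF(t)-\beta\big)_+\,dt
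\]
satisfies $K_\eps(F)\le1+|I|/r$ and $\limsup_{\eps\to0}K_\eps(F)\le\N_{r,\beta}(F)$.
\end{lma}

\begin{proof}
Suppose that $F_j\to F$ uniformly and that each $F_j$ has $L$ counted zeros. Along a subsequence, these converge to $L$ zeros of $F$, which are distinct since they are $r$-separated. At each limit point $t$ we have $|F(s)-F(t)|\ge\beta|s-t|$ for $|s-t|<r$, and so for $|s-t|\le r$. This proves the semicontinuity.

Next, $(\Lambda_rF-\beta)_+\le|F'|\one_{\Lambda_rF\ge\beta}$ almost everywhere. The area formula for absolutely continuous functions then gives $K_\eps(F)\le\frac1{2\eps}\int_{-\eps}^\eps\N_{r,\beta}(F-u)\,du$, and both bounds follow.
\end{proof}

The key estimate, proved in Section \ref{sec.lower}, is the following.

\begin{prop}\label{prop.lower}
Under (P), $\ \sup_{r,\beta}\liminf_{n\to\infty}\E[\N_{r,\beta}(X_n)]\ge\kappa|I|$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm.zeros} in case iii)]
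Fix $r,\beta$, write $N_n:=\N_{r,\beta}(X_n)$, and take $\varrho<r/2$ in \eqref{eq.cluster}. If one of the intervals $(\tau_i-\varrho,\tau_i+\varrho)$ contains a counted zero of $X_n$, it contains no other zero. Hence, almost surely, for large $n$ we have $N_n\le N$, with equality only if $\N(X_n,I)=N$. By bounded convergence, $\E[(N_n-N)_+]\to0$. Using \eqref{eq.rice}, we obtain
\[
\limsup_{n\to\infty}\P\big(\N(X_n,I)\ne N\big)\le\limsup_{n\to\infty}\E[(N-N_n)_+]=\kappa|I|-\liminf_{n\to\infty}\E[N_n].
\]
Proposition \ref{prop.lower} now gives \eqref{eq.goal}.
\end{proof}

\subsection{Convergence in total variation at a typical point}

We normalize the total variation distance $\dtv$ to take values in $[0,1]$. The next lemma is a classical consequence of Mineka's coupling, see \cite{MR} for sharp versions. A proof is given in the Appendix.

\begin{lma}\label{lem.shift}
Let $\xi_1,\dots,\xi_M$ be independent, with $\dtv(\xi_j,\xi_j+h)\le1-c$ for all $j$ and all $|h|\le c$. Then their sum $\Sigma$ satisfies $\dtv(\Sigma,\Sigma+H)\le(1+|H|/c)(cM)^{-1/2}$ for all $H\in\R$.
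\end{lma}

\begin{prop}\label{prop.tv}
Suppose that (P) holds with the integer $m$, and let $J=(\delta,(m+1)\delta]\subset(0,1]$. Then
\[
\lim_{n\to\infty}\int_I\dtv\big(X_n^{f,J}(t),X_\infty^{f,J}(t)\big)\,dt=0.
\]
\end{prop}

\begin{proof}
For $0<c<1$, let $E_c$ be the set of $y\in\T$ such that $\dtv(S_m(y),S_m(y)+h)\le1-c$ for all $|h|\le c$. It is closed, because $\dtv$ is lower semicontinuous for weak convergence. If the law of $S_m(y)$ has a non-zero absolutely continuous part, then $y\in E_c$ for small $c$, by continuity of translations in $L^1$. So we can fix $c$ such that $E_c$ has positive measure.

For $k/n\in J_*:=(\delta,(1+1/m)\delta]$, consider the block of indices $\{k,2k,\dots,mk\}\subset nJ$. These blocks are pairwise disjoint. Indeed, $jk=j'k'$ with $j<j'\le m$ would give $k/k'=j'/j>1+1/m$. Since $y_{n,jk}=jy_{n,k}$, the blocks contribute to $\sqrt n\,X_n^{f,J}(t)$ independent variables with the laws of $S_m(y_{n,k}(t))$.

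Let $M_n(t)$ be the number of $k\in nJ_*$ such that $y_{n,k}(t)\in E_c$. By Lemma \ref{lem.equi}(c), there is $c'>0$ such that $T_n:=\{t\in I:M_n(t)\ge c'n\}$ satisfies $|I\setminus T_n|\to0$. Write $U_n=X_n^{f,J}$. For $t\in T_n$, Lemma \ref{lem.shift} gives
\[
\dtv(U_n(t),U_n(t)+h)\le C(|h|+n^{-1/2})\qquad\text{for all }h\in\R.
\]
If $G$ is an independent standard Gaussian variable, it follows that $\dtv(U_n(t),U_n(t)+\eps G)\le C(\eps+n^{-1/2})$ on $T_n$. On the other hand, for fixed $t$ and $\eps$, the variable $U_n(t)+\eps G$ converges in total variation to $U_\infty(t)+\eps G$, by Proposition \ref{prop.H1} and Scheff\'e's lemma. The upper limit of the integral in the statement is therefore at most $|I|\big(C\eps+\dtv(U_\infty(0)+\eps G,U_\infty(0))\big)$, which tends to zero with $\eps$.
\end{proof}

\subsection{A Kac--Rice lower bound}\label{sec.lower}

\begin{proof}[Proof of Proposition \ref{prop.lower}]
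Constants in this proof depend only on $f$, $I$ and $m$.

\step{1}{splitting the signal in three.}
Let $\delta>0$ be small, let $\beta:=\delta^{1/4}$, and set
\[
J_1:=(\delta,(m+1)\delta],\qquad J_2:=((m+1)\delta,(m+1)^2\delta],\qquad J_0:=[0,1]\setminus(J_1\cup J_2).
\]
Then $X_n=Y_n+U_{n,1}+U_{n,2}$, where $Y_n:=X_n^{f,J_0}$ and $U_{n,i}:=X_n^{f,J_i}$ are independent. For $i=1,2$, let $\gamma_i$ be the centered Gaussian density with variance $|J_i|\,\|f\|_2^2$, and let $\gamma:=\gamma_1*\gamma_2$. Note that $\|\gamma_i\|_\infty\le C\delta^{-1/2}$. Put
\[
e_{n,i}(t):=\dtv(U_{n,i}(t),\gamma_i)+\P\big(\M U_{n,i}(t)>\beta\big),\qquad e_n:=e_{n,1}+e_{n,2}\le4.
\]
By \eqref{eq.max} and \eqref{eq.energy}, $\E\int_I(\M U_{n,i})^2\le C\delta^2$. Markov's inequality and Proposition \ref{prop.tv} then give
\begin{equation}\label{eq.en}
\limsup_{n\to\infty}\|e_n\|_{L^2(I)}\le C\delta/\beta.
\end{equation}

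\step{2}{smoothing by the two small parts.}
Fix $t\in I$, and define the measures $\pi_i(dx):=\P(U_{n,i}(t)\in dx,\ \M U_{n,i}(t)\le\beta)$. The minimum of the measures $\pi_i$ and $\gamma_i(x)dx$ has a density $q_i\le\gamma_i$, and $\int(\gamma_i-q_i)\le e_{n,i}(t)$. Since $\gamma-q_1*q_2=(\gamma_1-q_1)*\gamma_2+q_1*(\gamma_2-q_2)$, we get
\[
\pi_1*\pi_2(dx)\ge\big(\gamma(x)-C\delta^{-1/2}e_n(t)\big)\,dx.
\]
When $\M U_{n,1}(t)\le\beta$ and $\M U_{n,2}(t)\le\beta$, we have $\Lambda_rX_n(t)\ge\Lambda_rY_n(t)-2\beta$ by \eqref{eq.max}. Conditioning on $Y_n$, we deduce that
\[
\E[K_\eps(X_n)]\ge\E\int_I\big(\Lambda_rY_n(t)-3\beta\big)_+\Big(\frac1{2\eps}\int_{-\eps}^\eps\gamma(Y_n(t)+u)\,du-C\delta^{-1/2}e_n(t)\Big)dt.
\]
Let $\eps\to0$. On the left we use Lemma \ref{lem.kac} and the reverse Fatou lemma. On the right we use dominated convergence, together with $\Lambda_rY_n\le|Y_n'|$ and \eqref{eq.energy}. This yields
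\begin{equation}\label{eq.low}
\E[\N_{r,\beta}(X_n)]\ge\E\int_I\big(\Lambda_rY_n(t)-3\beta\big)_+\,\gamma(Y_n(t))\,dt-C\delta^{-1/2}\|e_n\|_{L^2(I)}.
\end{equation}

\step{3}{passing to the limit.}
By \eqref{eq.max}, the integral in \eqref{eq.low} is a nonnegative continuous function of $Y_n\in H^1(I')$. Proposition \ref{prop.H1} and \eqref{eq.en} therefore give
\[
\liminf_{n\to\infty}\E[\N_{r,\beta}(X_n)]\ge\E\int_I\big(\Lambda_rY_\infty(t)-3\beta\big)_+\,\gamma(Y_\infty(t))\,dt-C\delta^{1/4}.
\]
As $r$ decreases to $0$, the expectation on the right increases to
\[
|I|\;\E\big[(|Y_\infty'(0)|-3\beta)_+\big]\;\E\big[\gamma(Y_\infty(0))\big],
\]
because $Y_\infty(t)$ and $Y_\infty'(t)$ are independent. The last factor equals $(2\pi\|f\|_2^2)^{-1/2}$. As $\delta\to0$, the variance of $Y_\infty'(0)$ tends to $\|f'\|_2^2/3$, so the middle factor tends to $\sqrt{2/(3\pi)}\,\|f'\|_2$. The product tends to $\kappa|I|$, as required.
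\end{proof}

\subsection{Laws of dimension larger than one half}

It remains to show that ii) implies iii). We prove a little more, using the energy method that Kaufman \cite{Ka} introduced for Marstrand's projection theorem.

\begin{prop}\label{prop.dim}
Suppose that there are a non-zero positive measure $\nu\le\mu$ and an integer $q\ge1$ such that
\begin{equation}\label{eq.half}
\mathcal E:=\int_\R|\hat\nu(\eta)|^{2q}\,|\eta|^{-1/2}\,d\eta<\infty.
\end{equation}
Then (P) holds for every non-constant $f\in H^1$. Under ii), such a measure exists with $q=1$.
\end{prop}

\begin{proof}
Let $\Psi(\lambda):=\int|\hat\nu(\eta)\hat\nu(\lambda\eta)|^{2q}d\eta$. A change of variables gives $\int\Psi(\lambda)|\lambda|^{-1/2}d\lambda=\mathcal E^2$, so $\Psi$ is finite almost everywhere.

Take a compact interval $\Delta$ of positive length on which $f$ does not vanish. For a large integer $d\ge2$, the function $\lambda(y):=f(dy)/f(y)$ is not constant on $\Delta$. Indeed, a constant value would be bounded in modulus by $\|f\|_\infty/\min_\Delta|f|$, whereas the variation of $f(d\,\cdot)$ on $\Delta$ tends to infinity with $d$. Since $\lambda$ is absolutely continuous, the set $\{\lambda'\ne0\}$ has positive measure, and $\lambda'=0$ almost everywhere on the preimage of the null set $\{\Psi=\infty\}$. Hence the set
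\[
E:=\big\{y\in\T:\ \eta\mapsto\hat\nu(\eta f(y))\,\hat\nu(\eta f(dy))\text{ belongs to }L^{2q}(\R)\big\}
\]
has positive measure.

The map $y\mapsto(d+1)y$ is ergodic on $\T$. So for almost every $y$ there are distinct powers $k_1,\dots,k_q$ of $d+1$ with $k_iy\in E$. The $2q$ integers $k_i$, $dk_i$ are distinct. The law of $\sum_i\big(a_{k_i}f(k_iy)+a_{dk_i}f(dk_iy)\big)$ dominates a non-zero measure whose Fourier transform is
\[
\prod_{i=1}^q\hat\nu(\eta f(k_iy))\,\hat\nu(\eta f(dk_iy)).
\]
This function is in $L^2$ by H\"older's inequality, so the measure is absolutely continuous. Thus, for almost every $y$, the law of $S_m(y)$ has a non-zero absolutely continuous part for some $m$. A single $m$ works on a non-null set, which is (P).

Now assume ii). By the covering lemma, $F_s:=\{x:\sup_{r>0}r^{-s}\mu([x-r,x+r])=\infty\}$ has dimension at most $s$. So $\mu$ is not carried by $\bigcap_{s>1/2}F_s$. Hence, for some $s>1/2$ and some $C$, the set $\{x:\mu([x-r,x+r])\le Cr^s\text{ for all }r\}$ has positive mass. The restriction $\nu$ of $\mu$ to this set satisfies $\iint|x-x'|^{-1/2}d\nu\,d\nu<\infty$. By the Fourier formula for energies \cite[Chapter 12]{Ma}, this is \eqref{eq.half} with $q=1$.
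\end{proof}

\section{Optimality of the assumptions}\label{sec.sharp}

We now prove the three parts of Theorem \ref{thm.sharp}. We say that a function has at least $L$ sign changes if it takes non-zero values of alternating signs at $L+1$ successive points. This property is open for the uniform norm and forces at least $L$ zeros.

\subsection{Failure of tightness}

As is classical for irregular Gaussian processes, we use a lacunary series. For $j\ge0$, put $N_j:=2^{2^j}$, $\omega_j:=\omega(1/N_j)$ and $c_j:=\omega_j-\omega_{j+1}$. Since \eqref{eq.dini} fails, $\sum_j2^{j/2}\omega_j=\infty$. Writing $\omega_j=\sum_{i\ge j}c_i$, we see that $\sum_j2^{j/2}c_j=\infty$. This series still diverges when restricted to $\mathcal J:=\{j:\omega_j\ge N_j^{-1/2}\}$. Define $f\in C^1$ by
\[
f(x):=\sum_{j\in\mathcal J}\frac{c_j}{N_j}\sin(N_jx).
\]

Let $|x-y|=r$. The terms with $N_jr>1$ contribute at most $2\omega(r)$ to $|f'(x)-f'(y)|$. If $i$ is the largest index in $\mathcal J$ with $N_ir\le1$, the other terms contribute at most
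\[
r\big(\omega_iN_i+2\omega_0\sqrt{N_i}\big)\le Cr\,\omega_iN_i\le C\omega(r),
\]
where we used $i\in\mathcal J$ and then the concavity of $\omega$. So $f'$ has modulus $O(\omega)$.

Next, if $j\in\mathcal J$ and $|t-s|\ge1/N_j$, then
\[
\E|X_\infty'(t)-X_\infty'(s)|^2\ge c_j^2\int_0^1u^2\big(1-\cos(N_ju(t-s))\big)\,du\ge c\,c_j^2.
\]
Hence, for the canonical distance of $X_\infty'$, the covering number $\mathsf N(\eps)$ of $I$ is at least $|I|N_j$ whenever $\eps<c'c_j$. It follows that $\sqrt{\log\mathsf N(\eps)}\ge c''\sum2^{j/2}\one_{\eps<c'c_j}$, where the sum runs over all large $j\in\mathcal J$. Therefore $\int\sqrt{\log\mathsf N(\eps)}\,d\eps=\infty$.

By Fernique's theorem \cite[Chapter 13]{LT}, a stationary Gaussian process has a continuous version only if this integral is finite. So $X_\infty$ has no $C^1$ version. By Theorem \ref{thm.func}(1), the laws of the $X_n$ cannot be tight in $C^1(I)$.\qed

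\subsection{A $C^1$ counterexample with Rademacher coefficients}

Here $I=[0,1]$. The idea is that the position of a zero, known with precision $e^{-2n}$, generically determines the signs $(a_k)$ up to a global sign. A perturbation of $f'$ of size $n^{-1/2}$ can then be aligned with these signs, and it changes $X_n'$ near that zero by a quantity of order one.

For $K>0$, let $\mathcal O$ be the open set of those $F\in C^1(I)$ that have a zero $t\in(0,1/2)$ with $0<|F'(t)|<K$. We can fix $K$, $c_0>0$ and an open ball $\mathcal U$ of $C^1(\T)$ centered at the cosine such that
\begin{equation}\label{eq.O}
\P(X_\infty^g\in\mathcal O)\ge2c_0\qquad\text{for all smooth }g\in\mathcal U.
\end{equation}
Indeed, on a small ball, $\P(X_\infty^g(0)X_\infty^g(1/2)<0)$ is bounded below, by continuity of the covariance in $g$. Double zeros almost surely do not occur. By Rice's formula \cite{AW}, the mean number of zeros with slope at least $K$ in modulus is $O(1/K)$, uniformly on the ball.

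\begin{prop}\label{prop.bump}
There is a constant $C_0$ with the following property. For every smooth $g\in\mathcal U$ and every large enough odd $n$, there is a smooth periodic $h$ with $\|h\|_{C^1}\le C_0n^{-1/2}$ and $\|h''\|_\infty\le e^{8n}$, such that $X_n^{g+h}$ has at least $n$ sign changes on $I$ with probability at least $c_0$.
\end{prop}

\begin{proof}
Put $\lambda:=n^{-20}$, $\ell:=e^{-2n}$ and $W:=(p_n+I)/n$. For $\sigma\in\{\pm1\}^n$, write $S_g^\sigma(x):=\sum_k\sigma_kg(kx)$, and let $X_n^{g,\sigma}$ be the corresponding value of $X_n^g$. Constants implied by $O(\cdot)$ may depend on $g$.

\step{1}{moving the zeros away from the rationals.}
Let $\mathcal B:=\{x\in W:|qx|_\T\le n\lambda\text{ for some }1\le q\le n^2\}$. This set is covered by $2n^3$ intervals of length $2n\lambda$. The function $S_g^\sigma$ is $O(n^2)$-Lipschitz, so the $\lambda$-neighborhood of $S_g^\sigma(\mathcal B)$ has measure $O(n^6\lambda)$.

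Adding a constant $\xi$ to $g$ shifts $S_g^\sigma$ by $\xi\sum_k\sigma_k$, and $|\sum_k\sigma_k|\ge1$ because $n$ is odd. Averaging over $\xi\in[0,1/(2n)]$, we find $\xi$ in this interval such that
\begin{equation}\label{eq.away}
\inf_{\mathcal B}|S_{g+\xi}^\sigma|>\lambda
\end{equation}
for all but a proportion $O(n^7\lambda)=o(1)$ of the vectors $\sigma$.

\step{2}{separating the zeros.}
Let $\Xi$ be a white noise on $\T$ convolved with a smooth bump of width $\lambda$, normalized to have variance one. Then $\Xi(y)$ and $\Xi(y')$ are uncorrelated when $|y-y'|_\T\ge\lambda$. Since $\E\|\Xi\|_{H^3}^2=O(\lambda^{-6})$, the event $\mathcal G:=\{\|\Xi\|_{C^2}\le\lambda^{-4}\}$ has probability tending to one. Set $g_1:=g+\xi+\lambda^6\Xi$. On $\mathcal G$, we have $\|g_1-g\|_{C^2}\le1/n$, and $S_{g_1}^\sigma$ has no zero in $\mathcal B$ when \eqref{eq.away} holds.

We claim that, with probability tending to one, there are no $\sigma\ne\pm\sigma'$, $1\le k\le k'\le n$ and $x,x'\in W\setminus\mathcal B$ such that
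\begin{equation}\label{eq.collision}
S_{g_1}^\sigma(x)=S_{g_1}^{\sigma'}(x')=0\qquad\text{and}\qquad|kx-k'x'|_\T\le\ell.
\end{equation}
Fix an $\ell$-net $\Gamma\subset W\setminus\mathcal B$ with $O(1/\ell)$ points. Suppose that $\mathcal G$ and \eqref{eq.collision} hold, and take $z\in\Gamma$ with $|z-x|\le\ell$. There is $z'$ with $k'z'\equiv kz$ modulo $2\pi$ and $|z'-x'|\le2n\ell$. As $W$ has length $1/n$, this point $z'$ is determined by $(z,k,k')$, and $z'=z$ if $k=k'$. Moreover,
\begin{equation}\label{eq.small}
|S_{g_1}^\sigma(z)|+|S_{g_1}^{\sigma'}(z')|=O(n^3\ell).
\end{equation}

Let us check that the covariance determinant of $(S_\Xi^\sigma(z),S_\Xi^{\sigma'}(z'))$ is at least $1$. Since $z\notin\mathcal B$, the variables $\Xi(jz)$, $1\le j\le n$, are independent. If $k=k'$, the determinant is $n^2-\langle\sigma,\sigma'\rangle^2\ge1$. If $k<k'$, then
\[
\begin{aligned}
k'\,|jz-z'|_\T&\ge|(jk'-k)z|_\T>n\lambda&&\text{for }1\le j\le n,\\
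k'\,|jz'-z'|_\T&\ge|(j-1)kz|_\T>n\lambda&&\text{for }2\le j\le n.
\end{aligned}
\]
So $\Xi(z')$ is independent of all the other values of $\Xi$ in the two sums, and the determinant is at least $n$.

For fixed $(\sigma,\sigma',k,k',z)$, the probability of \eqref{eq.small} is therefore $O(n^6\ell^2\lambda^{-12})$. A union bound gives a total of $O(4^nn^8\ell\lambda^{-12})$, which tends to zero since $4<e^2$. This proves the claim. From now on we fix a realization of $\Xi$ in $\mathcal G$ for which \eqref{eq.collision} never occurs.

\step{3}{creating oscillations.}
Let $\mathcal A$ be the set of $\sigma$ that satisfy \eqref{eq.away} and $X_n^{g_1,\sigma}\in\mathcal O$. It is invariant under $\sigma\mapsto-\sigma$. We have $\|X_n^{g_1}-X_n^g\|_{C^1(I)}\le n^{-1/2}$. So Proposition \ref{prop.H1} and \eqref{eq.O} show that $\mathcal A$ has probability at least $c_0$ for large $n$.

For each $\sigma\in\mathcal A_+:=\{\sigma\in\mathcal A:\sigma_1=1\}$, choose a zero $t_\sigma\in(0,1/2)$ of $X_n^{g_1,\sigma}$ with slope less than $K$ in modulus. Put $x_\sigma:=(p_n+t_\sigma)/n\in W\setminus\mathcal B$. By Step 2 and the definition of $\mathcal B$, the points $kx_\sigma$, for $\sigma\in\mathcal A_+$ and $1\le k\le n$, are at mutual distances greater than $\ell$ in $\T$.

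Let $\chi$ be a smooth function supported in $[e^{-5n}/2,1/2]$ and equal to $1$ on $[e^{-5n},1/4]$, with $|z^j\chi^{(j)}(z)|\le C$ for $j\le2$. Put $\psi(z):=z\cos(\log z)\chi(z)$, so that $|\psi|+|\psi'|\le C$ and $|\psi''|\le Ce^{5n}$. Define the periodic function $h_1$ by
\[
h_1(kx_\sigma+\ell z):=\frac{5K\ell}{\sqrt n}\,\sigma_k\,\psi(z)\qquad(\sigma\in\mathcal A_+,\ 1\le k\le n,\ 0\le z\le1/2),
\]
and by $h_1:=0$ outside these disjoint arcs. For large $n$, the function $h:=g_1-g+h_1$ satisfies the required bounds, with $C_0$ depending only on $K$.

For $\sigma\in\mathcal A_+$ and $e^{-4n}\le s\le1/4$, we have
\[
X_n^{h_1,\sigma}(t_\sigma+\ell s)=\frac{5K\ell}n\sum_{k=1}^n\psi\Big(\frac{ks}n\Big)=5K\ell s\,\mathrm{Re}(w_ns^i),\qquad w_n:=\frac1n\sum_{k=1}^n\Big(\frac kn\Big)^{1+i}.
\]
Since $w_n\to1/(2+i)$, we have $5|w_n|>2$ for large $n$. On the other hand, by Taylor's formula,
\[
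|X_n^{g_1,\sigma}(t_\sigma+\ell s)|\le\big(K+O(\sqrt n\,\ell)\big)\ell s\le2K\ell s.
\]
Hence $X_n^{g+h,\sigma}(t_\sigma+\ell s)$ has alternating signs at the successive values of $s$ for which $w_ns^i$ is real. There are $4n/\pi+O(1)\ge n+1$ such values. By linearity the same holds for $-\sigma$, which ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sharp}(2)]
Set $f_0:=\cos$ and $f_j:=f_{j-1}+h^{(j)}$, where $h^{(j)}$ is given by Proposition \ref{prop.bump} for $g=f_{j-1}$ and an odd integer $n_j\ge4n_{j-1}$. If the $n_j$ grow fast enough, all the $f_j$ stay in $\mathcal U$, and they converge in $C^1$ to some $f$. Since there are finitely many sign vectors at each stage, we can also make $\|f-f_j\|_\infty$ so small that the $n_j$ sign changes obtained at stage $j$ persist. Then $\P(\N(X_{n_j}^f,I)\ge n_j)\ge c_0$ for all $j$.

Finally, let $|x-y|=r\le1/2$ and $L:=\log(1/r)$. We have
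\[
|f'(x)-f'(y)|\le r+r\sum_{n_j<L/16}e^{8n_j}+2C_0\sum_{n_j\ge L/16}n_j^{-1/2}\le3\sqrt r+CL^{-1/2},
\]
which is $O(L^{-1/2})$.
\end{proof}

\subsection{Laws carried by thin groups}

Say that $\mu$ is \emph{thin} if it is carried by a $\sigma$-compact additive subgroup $G\subset\R$ whose set of ratios $Q:=\{u/v:u,v\in G,\ v\ne0\}$ is Lebesgue-null. Purely atomic laws are thin, since their atoms generate a countable group. The next example follows the idea of Erd\H os and Volkmann \cite{EV} for constructing groups of prescribed dimension.

\begin{lma}\label{lem.thin}
There is a bounded, centered, thin law $\mu_0$ with unit variance which gives no mass to sets of Hausdorff dimension less than $1/2$.
\end{lma}

\begin{proof}
Both properties are invariant under dilations, so we need not normalize the variance. Let $m_j:=2^{j^2}$, and let $D$ be the set of positive integers outside $\bigcup_{j\ge1}(m_j,2m_j+j]$. Let $\mu_0$ be the law of $\sum_{i\in D}\eps_i2^{-i}$, where the $\eps_i$ are independent signs.

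An interval of length $2^{-i}$ has mass $O(2^{-|D\cap[1,i]|})$, and $D$ has lower density $1/2$. So $\mu_0([x-r,x+r])\le C_sr^s$ for every $s<1/2$, which gives the assertion on dimension.

Let $G$ be the group generated by the support of $\mu_0$. Each $u\in G$ satisfies $\mathrm{dist}(u,2^{-m_j}\Z)\le C_u2^{-2m_j-j}$ for all $j$. Fix $C$, and consider the ratios $u/v$ for which $C_u$, $C_v$, $|u|$, $|v|$ and $1/|v|$ are all at most $C$. For large $j$, they are covered by $O(4^{m_j})$ intervals of length $O(4^{-m_j}2^{-j})$. So they form a null set, and so does $Q$.
\end{proof}

\begin{prop}\label{prop.generic}
Let $\mu$ be thin. For all $f$ in a dense $G_\delta$ subset of $H^1$ and all $n$, we have $\N(X_n,I)=\infty$ almost surely on the event $\{X_n(t_0)X_n(t_1)<0\}$.
\end{prop}

\begin{proof}
For $L\ge1$, let $\mathcal C_L$ be the closed set of those $F\in C(I)$ that satisfy $F(t_0)F(t_1)\le-1/L$ and have fewer than $L$ sign changes. The map $f\mapsto\P(X_n^f\in\mathcal C_L)$ is upper semicontinuous on $H^1$, so
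\[
\mathcal V_{n,L}:=\{f\in H^1:\ \P(X_n^f\in\mathcal C_L)<1/L\}
\]
is open. The sets $\mathcal C_L$ increase with $L$, so every $f\in\bigcap_{n,L}\mathcal V_{n,L}$ has the stated property. By Baire's theorem, it suffices to show that each $\mathcal V_{n,L}$ is dense.

\step{1}{the zeros of a piecewise linear signal lie in a null set.}
Let $f$ be piecewise linear, with nodes in $2\pi\mathbb Q$ and rational values at the nodes. Such functions are dense in $H^1$. On each interval of linearity, $S_n(2\pi z)$ is a rational multiple of $Uz+V$ with $U,V\in G$.

Let $W:=(p_n+I)/n$. If $X_n(t_0)X_n(t_1)<0$, the first zero of $S_n$ in $W$ is interior to $W$, and the slope on its left is non-zero. This zero therefore belongs to the $\sigma$-compact null set $2\pi Q$. Hence there is a compact null set $\mathcal K$ in the interior of $W$ such that
\begin{equation}\label{eq.K}
\P\big(X_n^f(t_0)X_n^f(t_1)<0\text{ and }S_n\text{ has no zero in }\mathcal K\big)<1/L.
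\end{equation}

\step{2}{oscillations near this null set.}
Let $\widehat{\mathcal K}\subset\T$ be the compact null set $\bigcup_{k\le n}k\mathcal K$. For a large integer $M$, put $\ell:=2\pi nL/M$. Let $\chi_M:\T\to[0,1]$ be $\ell^{-1}$-Lipschitz, equal to $1$ within distance $\ell$ of $\widehat{\mathcal K}$ and to $0$ beyond distance $2\ell$. Fix $A>4\pi Ln^2\|f'\|_\infty$ and set
\[
h_M(y):=\frac AM\,\chi_M(y)\sin(My).
\]
We have $|h_M'|\le2A$, and the measure of the support of $h_M$ tends to zero. So $h_M\to0$ in $H^1$.

Suppose that $a^*:=\max_{k\le n}|a_k|>0$ and that $S_n$ vanishes at some $x\in\mathcal K$. For $0\le z\le2\pi L/M$, we have $|S_n(x+z)|\le Aa^*/(2M)$, while
\[
\sum_{k=1}^na_kh_M(k(x+z))=\frac AM\,T(M(x+z)),\qquad T(\theta):=\sum_{k=1}^na_k\sin(k\theta).
\]
Since $T$ is odd, $\max T=-\min T\ge\|T\|_2\ge a^*/\sqrt2$. The argument $M(x+z)$ runs through $L$ periods of $T$, and $x+z\in W$ when $M$ is large. Thus $X_n^{f+h_M}$ has at least $2L-1\ge L$ sign changes on $I$.

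Moreover, the probability that $X_n^{f+h_M}\in\mathcal C_L$ and $X_n^f(t_0)X_n^f(t_1)\ge0$ tends to zero as $M\to\infty$. With \eqref{eq.K}, this shows that $f+h_M\in\mathcal V_{n,L}$ for large $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sharp}(3)]
Removing the constants from the set given by Proposition \ref{prop.generic} leaves a dense $G_\delta$ set. For non-constant $f$ we have $\rho(|I|)<\rho(0)$. So Theorem \ref{thm.func}(1) gives
\[
\liminf_{n\to\infty}\P\big(X_n(t_0)X_n(t_1)<0\big)\ge\P\big(X_\infty(t_0)X_\infty(t_1)<0\big)>0.
\]
The result follows from Proposition \ref{prop.generic} and Lemma \ref{lem.thin}.
\end{proof}

\appendix
\section{Two technical lemmas}\label{app}

\subsection{Proof of Lemma \ref{lem.equi}}

For (a), by uniform approximation it is enough to treat $G(u,\theta)=e^{iq\theta}$, with $q\in\Z$, when $J$ is an arbitrary interval. The case $q=0$ is clear. For $q\ne0$, the normalized geometric sum is at most $\pi\big(n\,|q(p_n+t)/n|_\T\big)^{-1}$ in modulus. By \eqref{eq.nonres}, this tends to zero uniformly for bounded $t$.

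For (b), the image of $I$ under $y_{n,k}$ has length $k|I|/n\le|I|$, so it is covered by at most $1+|I|/(2\pi)$ periods. The bound follows by a change of variables.

Statement (c) follows from (a) when $g$ is continuous. It extends to $g\in L^1$ by density, using (b) and the bound $n/k\le1/\inf J$.\qed

\subsection{Proof of Lemma \ref{lem.shift}}

Fix $|h|\le c$, and let $\nu_j$ be the law of $\xi_j$. By assumption, there is a probability measure $\tau_j$ with $c\,\tau_j\le\nu_j$ and $c\,\tau_j*\delta_h\le\nu_j$. Hence $\nu_j\ge c\,\tau_j*b$, where $b:=(\delta_0+\delta_h)/2$.

It follows that the law of $\Sigma$ is a mixture of measures of the form $\tau*b^{*B}$, where $\tau$ is a probability measure and $B$ is binomial with parameters $(M,c)$. The distance between $b^{*B}$ and its shift by $h$ is at most $\max_i\binom Bi2^{-B}\le(B+1)^{-1/2}$. Since $\E[(B+1)^{-1}]\le(cM)^{-1}$, we obtain $\dtv(\Sigma,\Sigma+h)\le(cM)^{-1/2}$. A general shift $H$ is a sum of at most $1+|H|/c$ shifts of this kind.\qed

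\end{document}
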